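# Locating a Galactic white dwarf binary in a short space-based observation: the best orbit position is the detector-plane crossing

Claude

*Autonomous unpublished manuscript*

## Abstract

The response of LISA or Taiji to a white dwarf (WD) binary depends on the orbit position of the detector. Guo, Jin, Qiao and Wu proposed locating a binary from a short observation taken where the arms are most nearly perpendicular to the line of sight. We solve this problem analytically for the two low-frequency channels, with all eight source parameters unknown, and find the opposite answer. For ecliptic latitudes $|\beta|<60^\circ$, the best position is where the source crosses the detector plane, although the polarization-averaged signal-to-noise ratio (SNR) is lowest there. To leading order in the duration $T$, the error area at the crossing is $4\pi/(\rho_\perp^2\mathcal V)$. Here $\rho_\perp$ is the SNR at normal incidence and $\mathcal V$ is the degree of circular polarization. This area scales as $T^{-1}$, whereas at any other fixed position it is at least of order $T^{-3}$. The gain over the loudest position is at least $8\mathcal V/(\omega T)^2$, with $\omega=2\pi/\mathrm{yr}$, or about $270\,\mathcal V$ for ten days. No observing schedule can obtain an area below $4\pi/\rho_\perp^2$ from the antenna pattern, so the crossing nearly reaches the absolute limit for most inclinations. We also bound the likelihood region over the whole sky, without the Fisher approximation.

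## I. INTRODUCTION

LISA [1] and Taiji [2] will observe many nearly monochromatic WD binaries. Their directions are encoded in the annual Doppler phase and in the rotation of the antenna pattern. The resulting angular resolution has mostly been studied for observations of a year or more, numerically [3–5] and in part analytically [6]. The direction dependence of the annual sensitivity has also been obtained in closed form [7].

Short observations matter early in a mission and when the data have gaps. Guo, Jin, Qiao and Wu [8] asked which orbit position is best for such an observation. They sampled the sky position and distance of four verification binaries, holding the other parameters fixed and taking the noise proportional to the signal. They found errors several times smaller with the arms nearly perpendicular to the source direction than with the arms nearly parallel to it.

Three earlier observations bear on our result. Tinto and Larson [9] noted that every time-delay interferometry (TDI) channel is blind to the cross polarization of a source in the detector plane. Marsat, Baker and Dal Canton [10] described the antipodal and quarter-turn degeneracies of a static triangle. Closest to this work, Srinivasan et al. [11] found numerically that an in-plane massive black hole binary is localized earlier, because the ratio of the two channels fixes its longitude up to a quarter turn.

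We show that when the plane sweeps across a monochromatic source, both sky coordinates are measured with errors of order $1/\mathrm{SNR}$. We obtain the area in closed form and prove that it is optimal over the orbit. To our knowledge, the area, its optimality and the limit for arbitrary schedules are new. All results are analytic, and the numbers quoted are evaluations of leading-order formulas.

Section II gives the detector response and Sec. III the signal model. Section IV derives the localization results. Section V treats the finite arm length and the limits of the analysis, and Sec. VI concludes.

## II. DETECTOR RESPONSE

### A. Detector orbit

We set the speed of light to one and use the letter $c$ for a cosine. To first order in the eccentricity, the spacecraft form a rigid equilateral triangle [12]. Its centre lies at $R=1$ AU in the direction $\hat R$, and its normal is $\hat n$:

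$$
\hat R=(\cos\alpha,\sin\alpha,0),\qquad \hat n=\tfrac12\hat z-\tfrac{\sqrt3}{2}\hat R,\qquad \alpha=\kappa+\omega t. \tag{1}
$$

The observation covers $|t|\le T/2$, so $\kappa$ is the orbit position at its midpoint. Angle brackets denote the average over this window, and $\|y\|^2=\langle|y|^2\rangle$. The first orthonormal Legendre polynomials are $p_0=1$, $p_1=\sqrt{12}\,t/T$ and $p_2$. Since $|\dot{\hat n}|=\sqrt3\,\omega/2$, the normal turns through the angle $\epsilon p_1(t)$, where

$$
\epsilon=\frac{\omega T}{4}\simeq0.0043\,\frac{T}{1\ \text{day}}. \tag{2}
$$

### B. Response function

At long wavelengths the triangle supplies two channels, the TDI combinations $A$ and $E$, with independent noises of equal spectral density $S_n$ [3,13]. In a frame $(e_x,e_y,e_z=\hat n)$, they measure the first of the two projections

$$
Mh=\big(\tfrac12(h_{xx}-h_{yy}),\,h_{xy}\big),\qquad Bh=(h_{xz},\,h_{yz}). \tag{3}
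$$

Turning $e_x,e_y$ about $\hat n$ only rotates the two channels, which leaves the likelihood unchanged. We therefore choose axes that do not spin, $\dot e_{x,y}=-(\dot{\hat n}\cdot e_{x,y})\hat n$.

Let $\chi$ be the azimuth of $\dot{\hat n}$ at $t=0$, and let $U(\chi)$ be the $2\times2$ rotation matrix through $\chi$. Differentiating Eq. (3) gives

$$
M(t)h=M_0h-\epsilon p_1\,U(\chi)Bh+O(\epsilon^2|h|), \tag{4}
$$

where $M_0$ and $B$ are evaluated at $t=0$.

### C. Annual modulation

Let $\hat N$ point to the source, at ecliptic coordinates $(\lambda,\beta)$. At $t=0$ we choose $e_x$ so that $\hat N=(s,0,c)$, with $s=\sqrt{1-c^2}$ and

$$
c=\tfrac12\sin\beta-\tfrac{\sqrt3}{2}\cos\beta\cos(\kappa-\lambda). \tag{5}
$$

The mean squared cosine between $\hat N$ and the three arms is $s^2/2$. The arms are thus most nearly perpendicular to $\hat N$ when $|c|$ reaches its maximum, $\cos(|\beta|-30^\circ)$. We call this the *loudest position*.

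If $|\beta|<60^\circ$, which covers 87% of the sky, $c$ vanishes twice a year. These *crossings* occur at

$$
\kappa_\pm=\lambda\pm\arccos\frac{\tan\beta}{\sqrt3},\qquad\text{where}\quad \cos^2\chi=1-\tfrac43\sin^2\beta>0 . \tag{6}
$$

The second relation follows by comparing $\dot c=|\dot{\hat n}|\,s\cos\chi$ with the derivative of Eq. (5).

## III. GALACTIC WHITE DWARF BINARIES

### A. Signal model

Take the sky basis $e_\theta=(c,0,-s)$, $e_\phi=(0,1,0)$, with polarization tensors $e^+=e_\theta e_\theta-e_\phi e_\phi$ and $e^\times=e_\theta e_\phi+e_\phi e_\theta$. The two channels record $\frac{\sqrt3}{2}\mathrm{Re}\,[y(t)e^{i\Phi(t)}]$, where

$$
y=M(t)H,\qquad H=a\,e^++b\,e^\times,\qquad \Phi=2\pi ft+\pi\dot ft^2+D\,\hat N\cdot\hat R(t). \tag{7}
$$

The Doppler amplitude $D=2\pi fR$ is treated as a constant, which neglects terms of relative order $\omega R\approx10^{-4}$.

The complex numbers $a,b$ replace the amplitude, inclination $\iota$, polarization angle and initial phase, as in Ref. [14]. The following combinations do not depend on the sky basis:

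$$
I=|a|^2+|b|^2,\qquad \sigma=\mathrm{Im}(\bar ab),\qquad
\mathcal V=\frac{2|\sigma|}{I}=\frac{4|\cos\iota|(1+\cos^2\iota)}{1+6\cos^2\iota+\cos^4\iota}. \tag{8}
$$

For stationary Gaussian noise and $fT\gg1$, the squared noise-weighted norm of a signal is $K\|y\|^2$, with $K=3T/(4S_n)$. The SNR at normal incidence is given by $\rho_\perp^2=KI$.

### B. Signal projected on the detector

We need the projections of the tensor

$$
h=\eta_1e^++\eta_2e^\times+v_1(\hat Ne_\theta+e_\theta\hat N)+v_2(\hat Ne_\phi+e_\phi\hat N). \tag{9}
$$

With $F=(1+c^2)/2$, substitution in Eq. (3) gives

$$
M_0h=(F\eta_1+sc\,v_1,\ c\,\eta_2+s\,v_2),\qquad
Bh=(-sc\,\eta_1+(c^2-s^2)v_1,\ -s\,\eta_2+c\,v_2). \tag{10}
$$

In particular, $y_0\equiv y(0)=(Fa,cb)$. The squared SNR, averaged over polarization angle, is $\rho_\perp^2(F^2+c^2)/2$. It is smallest at a crossing.

The quantity $\mathrm{Im}(\bar y_1y_2)$ is invariant under channel rotations and phase changes. At every instant, therefore,

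$$
\mathrm{Im}(\bar y_1y_2)=\sigma F(t)\,c(t). \tag{11}
$$

This identity explains the main result. The measured circular polarization changes sign exactly at the crossing, so timing that change gives the latitude in the detector frame. At the same instant only $a$ is seen, and the ratio of the channels gives the azimuth. Neither measurement needs the amplitude or the phase of the source.

## IV. LOCALIZING THE SKY POSITION

The calculation has three steps.

**Step 1.** Find the marginalized Fisher matrix, with an error bound uniform over the orbit.

**Step 2.** Minimize the error area over the orbit position.

**Step 3.** Check the result against the full likelihood.

We assume $|\beta|\ne60^\circ$, and $a\ne0$ at any crossing. The second condition is automatic when $\mathcal V>0$. Constants denoted by $C$ may depend on the source, but not on $\kappa$ or $\epsilon$.

### A. Fisher information matrix

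Displace the source by $\delta=\delta_1e_\theta+\delta_2e_\phi$. Because $H\hat N=0$ must be preserved, $\delta H$ has the form (9), with arbitrary $\eta_1,\eta_2$ and

$$
v_1=-(a\delta_1+b\delta_2),\qquad v_2=a\delta_2-b\delta_1 . \tag{12}
$$

The signal changes by $\tau=M(t)\delta H+i\,\delta\Phi\,y$. The constant part of $\delta\Phi$ can be absorbed in $\eta$. Since $f$ and $\dot f$ are free, the remainder is

$$
\delta\Phi=w_1p_1+w_2p_2+O(D\epsilon^3|\delta|),
$$

with arbitrary real $w_1,w_2$. The marginalized sky Fisher form and the error area [3] are

$$
\Gamma(\delta)=K\min_{\eta,w}\|\tau\|^2,\qquad \Delta\Omega=\frac{2\pi}{\sqrt{\det\Gamma}}. \tag{13}
$$

Define $u=U(-\chi)y_0$, $G=(3c^2-1)/(1+c^2)$, and

$$
Q(\delta)=\min_{w_1\in\mathbb R}\left\{|\epsilon Gv_1-iw_1u_1|^2+\frac{|\epsilon v_2-iw_1c\,u_2|^2}{c^2+\epsilon^2}\right\}. \tag{14}
$$

We show that, for small $\epsilon$ and every orbit position,

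$$
\Big|\sqrt{\Gamma(\delta)/K}-\sqrt{Q(\delta)}\Big|\le C\epsilon\sqrt{Q(\delta)}+C\epsilon^2|\delta| . \tag{15}
$$

*Leading part.* By Eq. (4), the leading part of $\tau$ is

$$
\tau^0=M_0\delta H-p_1U(\chi)(\epsilon B\delta H-iw_1u)+iw_2p_2y_0 .
$$

Its squared norm is $q=\sum_{j=1}^4|r_j|^2+w_2^2|y_0|^2$, where

$$
\begin{aligned}
r_1&=F\eta_1+sc\,v_1, & r_3&=\epsilon[-sc\,\eta_1+(c^2-s^2)v_1]-iw_1u_1,\\
r_2&=c\,\eta_2+s\,v_2, & r_4&=\epsilon[-s\,\eta_2+c\,v_2]-iw_1u_2 .
\end{aligned} \tag{16}
$$

Two combinations of these do not contain $\eta$:

$$
\epsilon sc\,r_1+Fr_3=F(\epsilon Gv_1-iw_1u_1),\qquad \epsilon s\,r_2+c\,r_4=\epsilon v_2-iw_1c\,u_2. \tag{17}
$$

Minimizing over $\eta$ leaves their squared moduli, divided by $F^2+\epsilon^2s^2c^2$ and $c^2+\epsilon^2s^2$ respectively. These denominators equal $F^2$ and $c^2+\epsilon^2$ up to factors $1+O(\epsilon^2)$. The minimum over $w_2$ is at zero. Hence $\min q=Q\,[1+O(\epsilon^2)]$.

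*Remainder.* The neglected terms satisfy

$$
\|\tau-\tau^0\|\le C\epsilon\,(\epsilon|\eta|+|w_1|+|w_2|)+C\epsilon^2(1+D\epsilon)|\delta|. \tag{18}
$$

Near a crossing $\eta_2$ can be large, so the first bracket needs an estimate. Put $E=\sqrt q+\epsilon|\delta|$.

Since $F\ge1/2$, the expression for $r_1$ gives $\epsilon|\eta_1|\le CE$. The expression for $r_3$ then gives $|w_1u_1|\le CE$, and Eq. (17) gives $|w_1c\,u_2|\le CE$.

Now consider $m=|u_1|^2+c^2|u_2|^2$. It satisfies $m\ge c^2|y_0|^2\ge c^4I$. Near a crossing it is continuous, and at the crossing it equals $|a|^2\cos^2\chi/4>0$. So $m$ has a positive lower bound over the orbit, and so does $|y_0|^2\ge m$. It follows that $|w_1|+|w_2|\le CE$.

Finally, the identity $\epsilon c\,r_2-s\,r_4=\epsilon\eta_2+iw_1s\,u_2$ gives $\epsilon|\eta_2|\le CE$. Equation (18) thus becomes

$$
\big|\,\|\tau\|-\sqrt q\,\big|\le C\epsilon\sqrt q+C\epsilon^2|\delta|
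$$

for all $\eta$ and $w$. Minimizing over them proves Eq. (15).

We also need two identities that follow directly from Eq. (12). For weights $g_1,g_2\ge0$, the quadratic form $g_1|v_1|^2+g_2|v_2|^2$ in $\delta$ has

$$
\mathrm{tr}=(g_1+g_2)I,\qquad \det=g_1g_2I^2+(g_1-g_2)^2\sigma^2 . \tag{19}
$$

For $g_1=g_2=1$ the form equals $I|\delta|^2$.

### B. Best orbit position

Let $|\beta|<60^\circ$ and write $c=\epsilon x$.

*Near a crossing.* Let $x$ stay bounded, and choose the overall phase so that $a>0$. Then $u=\frac a2(\cos\chi,-\sin\chi)+O(\epsilon)$. With $z=w_1a/2$, Eq. (14) becomes, up to $O(\epsilon)|\delta|^2$,

$$
Q=\min_z\left\{z^2\cos^2\chi+\frac{|v_2+izx\sin\chi|^2}{1+x^2}\right\}
=\frac{(\mathrm{Re}\,v_2)^2}{1+x^2}+\frac{(\mathrm{Im}\,v_2)^2}{1+x^2/\cos^2\chi}.
$$

The map $\delta\mapsto(\mathrm{Re}\,v_2,\mathrm{Im}\,v_2)$ has Jacobian $|\sigma|$. For $\mathcal V>0$ we obtain the main result:

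$$
\boxed{\ \Delta\Omega=\frac{4\pi}{\rho_\perp^2\mathcal V}\sqrt{(1+x^2)\Big(1+\frac{x^2}{\cos^2\chi}\Big)}\ \,[1+O(\epsilon)]\ } \tag{20}
$$

At $x=0$ the leading term does not depend on the polarization angle or the latitude. If the midpoint misses the crossing by a time $\Delta t$, then $|x/\cos\chi|=\sqrt{12}\,|\Delta t|/T$ to leading order. Any window that contains the crossing is therefore within a factor of four of the centred one.

For an edge-on binary, $\mathcal V=0$, the vectors $v$ and $u$ can be taken real. The minimum in Eq. (14) is then at $w_1=0$, and $Q\ge\epsilon^2|\delta|^2/C$ for bounded $x$. Equations (15) and (19) give

$$
\Delta\Omega=\frac{2\pi\sqrt{1+x^2}}{\rho_\perp^2\,\epsilon}\,[1+O(\epsilon)] . \tag{21}
$$

*All other positions.* Set $w_1=0$ in Eq. (14) and square Eq. (15). With $g=1/(1+x^2)$,

$$
\Gamma/K\le(1+C\epsilon)\big(\epsilon^2G^2|v_1|^2+g|v_2|^2\big)+C\epsilon^3|\delta|^2 . \tag{22}
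$$

Since $G^2\le1$ and $g\ge\epsilon^2/2$, the right side is at most $(1+C\epsilon)(\epsilon^2|v_1|^2+g|v_2|^2)$ with a larger $C$. By Eq. (19), for every $\kappa$,

$$
\Delta\Omega\ge(1-C\epsilon)\,\frac{4\pi}{\rho_\perp^2}\left[\frac{\mathcal V^2}{(1+x^2)^2}+\frac{4\epsilon^2}{1+x^2}\right]^{-1/2}. \tag{23}
$$

This bound increases with $|x|$. At $x=0$ it agrees to leading order with Eq. (20), or with Eq. (21) when $\mathcal V=0$. **The crossing is therefore the best orbit position for every inclination**: any minimizing window has its midpoint within $o(T)$ of a crossing. At a fixed position with $c\ne0$, Eq. (23) makes the area at least of order $1/(\rho_\perp^2\epsilon^2)\propto T^{-3}$.

*The loudest position.* Here $c^2\ge3/4$, so

$$
2-G^2-\frac1{c^2}=\frac{(1-c^2)(7c^4-2c^2-1)}{c^2(1+c^2)^2}\ge0 .
$$

Applying $\sqrt{\det}\le\mathrm{tr}/2$ to Eq. (22) gives, up to factors $1+O(\epsilon)$,

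$$
\Delta\Omega_{\rm loudest}\ge\frac{2\pi}{\rho_\perp^2\epsilon^2},\qquad
\frac{\Delta\Omega_{\rm loudest}}{\Delta\Omega_{\rm crossing}}\ge\frac{8\mathcal V}{(\omega T)^2}. \tag{24}
$$

The last expression is about $3000\,\mathcal V$, $270\,\mathcal V$ and $30\,\mathcal V$ for 3, 10 and 30 days. For an edge-on binary the gain is at least $1/\epsilon$.

Table I evaluates Eqs. (5) and (6) for the four binaries of Ref. [8], using the coordinates listed there.

**Table I.** Orbit positions for four verification binaries.

| Source | $\lambda$ (rad) | $\sin\beta$ | Best $\kappa$ (crossings) | Loudest $\kappa$ | $\cos^2\chi$ |
|---|---|---|---|---|---|
| J0806 | 2.1021 | −0.0820 | 28°, 213° | 120° | 0.99 |
| V407 Vul | 5.1486 | 0.7288 | 243°, 347° | 115° | 0.29 |
| ES Cet | 0.4295 | −0.3475 | 127°, 282° | 25° | 0.84 |
| SDSSJ1351 | 3.6370 | 0.0780 | 121°, 296° | 28° | 0.99 |

### C. Likelihood over the whole sky

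The static response is singular at a crossing, so the Fisher matrix must be checked there. Define

$$
\Lambda(\hat N')=K\inf\big\|e^{i\Theta(t)}y'(t)-y(t)\big\|^2 . \tag{25}
$$

Here $y'$ is the response to a candidate at $\hat N'$, and $\Theta$ is its phase relative to the true signal. The infimum is over the candidate's $f$, $\dot f$ and amplitudes. The amplitudes are bounded by any fixed constant larger than the true one. Thus $\Lambda$ is $-2\ln$ of the profile likelihood ratio for zero noise.

Let $\mathcal V>0$, centre the window on a crossing, and put

$$
\mu^2=K\epsilon^2\cos^2\chi\,\frac{\sigma^2}{|a|^2}\ \ge\ \tfrac14\rho_\perp^2\epsilon^2\mathcal V^2\cos^2\chi . \tag{26}
$$

We take $\epsilon\to0$ at fixed $K\epsilon^2$, which keeps the nonlinearity of the problem finite. For every level $0<\ell<\mu^2$, we show that

$$
\mathrm{Area}\{\Lambda\le\ell\}\le[1+o(1)]\;\frac{2(1+|\tan\chi|)}{1-\ell/\mu^2}\;\frac{2\pi\ell}{\rho_\perp^2\mathcal V}. \tag{27}
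$$

The last factor is the area of the Fisher ellipse at level $\ell$. The region lies within $O(\epsilon)$ of the four directions $\pm\hat N$ and $\pm\hat n\times\hat N$. The proof allows $\Theta(t)$ to be an arbitrary function.

*Removing the phase.* Take $a>0$. Let the candidate have $c'=\hat n\cdot\hat N'$, azimuth $\varphi'$, and amplitudes $a',b'$ in its own sky basis. Equations (4) and (10) give

$$
\begin{aligned}
y&=(a/2,0)+\epsilon p_1\,b\,(-\sin\chi,\cos\chi)+O(\epsilon^2),\\
y'&=U(2\varphi')(F'a',c'b')+\epsilon p_1s'\,U(\chi+\varphi')(c'a',b')+O(\epsilon^2).
\end{aligned} \tag{28}
$$

Suppose $K\|e^{i\Theta}y'-y\|^2\le\ell+o(1)$, so that the norm is $O(\epsilon)$. After moving a constant phase into $\Theta$, we have $y'=(a/2,0)+O(\epsilon)$ uniformly in $t$, and $\|e^{i\Theta}-1\|=O(\epsilon)$. The phase then changes the second channel only by $O(\epsilon^2)$.

Write the second channel as $y_2'=y_2'(0)+\epsilon p_1S'+O(\epsilon^2)$. Its residual satisfies

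$$
K|y_2'(0)|^2+K\epsilon^2|S'-b\cos\chi|^2\le\ell+o(1). \tag{29}
$$

*Locating the candidates.* The constant term of Eq. (28) gives

$$
F'a'=\tfrac a2\cos2\varphi'+O(\epsilon),\qquad c'b'=-\tfrac a2\sin2\varphi'+O(\epsilon). \tag{30}
$$

Hence $\mathrm{Im}\,a'=O(\epsilon)$, and $\mathrm{Im}\,S'=s'\cos(\chi+\varphi')\,\mathrm{Im}\,b'+O(\epsilon)$.

Since $K\epsilon^2(\mathrm{Im}\,b)^2\cos^2\chi=\mu^2>\ell$, Eq. (29) keeps $\mathrm{Im}\,S'$ away from zero. Both $\mathrm{Im}\,b'$ and $\cos(\chi+\varphi')$ therefore stay away from zero. The second relation in Eq. (30) forces $c'=O(\epsilon)$, and then $\sin2\varphi'=O(\epsilon)$.

So $c'=\epsilon\xi_1$ and $\varphi'=j\pi/2+\epsilon\xi_2$, with bounded $\xi$ and $j\in\{0,1,2,3\}$. Only those $j$ with $k_j\equiv\cos(\chi+j\pi/2)\ne0$ can occur.

*Area of each patch.* In patch $j$ we have $a'=(-1)^ja+O(\epsilon)$, and Eq. (29) reads

$$
K\epsilon^2\Big(|a\xi_2+(-1)^j\xi_1b'|^2+|k_jb'-b\cos\chi|^2\Big)\le\ell+o(1).
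$$

Put $\zeta=(-1)^j\xi_1/k_j$ and $Z=K\epsilon^2|a\xi_2+\zeta b\cos\chi|^2$. The minimum of the left side over $b'$ is $Z/(1+\zeta^2)$, a form familiar from Fieller's ratio problem [15]. The imaginary part inside $Z$ shows that $Z\ge\mu^2\zeta^2$. Therefore

$$
Z\le\frac{\ell}{1-\ell/\mu^2}+o(1).
$$

The area element is $\epsilon^2d\xi_1d\xi_2$, so the ellipse $Z\le\ell'$ covers the solid angle $\pi\ell'|k_j|/(K|\sigma\cos\chi|)$. Summing over $j$ proves Eq. (27).

*Other positions.* At a fixed position with $c\ne0$, the map from $(a',b')$ to $y'(0)$ is invertible for candidates near $\hat N$. For a candidate at small angular distance $d$, choose $y'(0)=y(0)$, so that $|H'-H|\le Cd$. Choose its $f$ and $\dot f$ to cancel the Doppler difference through order $t^2$. Equation (4) then gives $\Lambda\le CK\epsilon^2d^2$, where $C$ may now depend on the position.

In the same limit, then, $\{\Lambda\le\ell\}$ contains a disc of fixed radius, while the area (27) vanishes as $\epsilon^2$. The advantage of the crossing holds for the full likelihood, with all secondary modes counted.

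As an example, take a face-on binary near the ecliptic, with $\rho_\perp=100$ in 20 days. Then $\mu^2\simeq37$. Equation (20) gives about $4\ \mathrm{deg}^2$ for the main mode, while Eq. (24) gives at least about $280\ \mathrm{deg}^2$ at the loudest position.

### D. Arbitrary schedules and two crossings

Consider any set of observing times of total length $T$, with any history of detector orientations. Omit the Doppler term, so that only the antenna pattern carries directional information.

Setting $\eta=w=0$ bounds $\Gamma$ from above, and this choice does not depend on the sky basis. In the instantaneous frame, Eq. (10) gives $|\tau|^2=s^2c^2|v_1|^2+s^2|v_2|^2$. By Eq. (19),

$$
\mathrm{tr}\,\Gamma\le KI\langle1-c^4\rangle\le\rho_\perp^2,\qquad\text{so}\qquad \Delta\Omega\ge\frac{4\pi}{\rho_\perp^2}. \tag{31}
$$

This bound needs no expansion in $\epsilon$. One short crossing window attains it to leading order for a face-on binary. Half of randomly oriented binaries have $|\cos\iota|\ge1/2$, and for these it comes within the factor $41/40$. Two thirds have $|\cos\iota|\ge1/3$, and for these the factor is at most $17/15$.

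Nearly edge-on binaries benefit from both crossings. Take a window of length $T/2$ at each, with independent amplitudes and phase parameters, so that no phase connection or gap filling is needed. By Eqs. (14) and (15), each window contributes

$$
\tfrac K2\,|(\hat n_\pm\times\hat N)\cdot v|^2+O(K\epsilon)|\delta|^2,\qquad v=-H\delta .
$$

Both normals are perpendicular to $\hat N$. They make angles $\pm\gamma$ with the ecliptic meridian, where $\cos\gamma=1/(2\cos\beta)$. In the ecliptic sky basis, the sum therefore has weights $\sin^2\gamma$ and $\cos^2\gamma$. Equation (19) gives

$$
\Delta\Omega=\frac{4\pi}{\rho_\perp^2\sqrt{\sin^22\gamma+\mathcal V^2\cos^22\gamma}}\,[1+O(\epsilon)]. \tag{32}
$$

For $\sin^2\beta\le2/3$ we have $\sin2\gamma\ge\sqrt3/2$. This range covers 82% of the sky and includes all four sources in Table I. There, two short windows come within a factor $2/\sqrt3\simeq1.15$ of the limit (31) for every inclination.

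## V. DISCUSSION

**Finite arm length.** The crossing effect does not rely on the long-wavelength limit. In the rigid adiabatic response [12], an arm $\hat r$ at azimuth $\vartheta$ from the source measures

$$
\hat r\cdot H\cdot\hat r=a(c^2\cos^2\vartheta-\sin^2\vartheta)-cb\sin2\vartheta ,
$$

times a transfer factor that depends only on the in-plane part of $\hat N$. Any set of whitened TDI channels therefore has the form

$$
y=aP_+(c^2,\varphi)+cb\,P_\times(c^2,\varphi),
$$

where $\varphi$ is the source azimuth in the frame of the triangle.

Suppose $P_+$ and $P_\times$ are linearly independent at the crossing. The six real nuisance directions, with those of $b$ rescaled by $1/\epsilon$, tend to:

- the complex multiples of $P_+$;
- the complex multiples of $p_1(\cos\chi\,P_\times+\text{const}\cdot P_+)$;
- $ip_1aP_+$ and $ip_2aP_+$.

These limits are independent, so the projector onto their span converges. Only the multiples of $P_+$ overlap a constant vector. With $\Pi$ the complex projector orthogonal to $P_+$,

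$$
\Gamma(\delta)/K=\big|\Pi\,(a\delta_2\,\partial_\varphi P_+-b\delta_1P_\times)\big|^2+O(\epsilon)|\delta|^2 . \tag{33}
$$

As $fL\to0$, with $L$ the arm length, $P_+\to\frac12(\cos2\varphi,\sin2\varphi)$ and $P_\times\to\partial_\varphi P_+$ for the two channels. Equation (33) then reduces to $|v_2|^2$, which has full rank when $\mathcal V>0$. By continuity, the $T^{-1}$ law persists for sufficiently small nonzero $fL$.

**Relation to Ref. [8].** The calculation there holds the polarization and phase fixed and uses a different noise model, so our results do not contradict its numbers. They show that its choice of position does not carry over to the case of unknown parameters and signal-independent noise. Away from the plane, the two complex amplitudes can reproduce any instantaneous reading of the two channels, however loud the source is.

**Limits of the analysis.**

- Equations (20)–(24), (27) and (32) are asymptotic in $\epsilon$. We have not evaluated the constants in their error terms. These are not uniform as $|\beta|\to60^\circ$, nor, for Eqs. (20) and (27), as $\mathcal V\to0$.
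- For $|\beta|>60^\circ$ there is no crossing. Equations (15) and (23) still hold, but we give no closed-form optimum.
- Optimality is proved for the two long-wavelength channels. A third channel gives some directional information at other positions [9], which caps the gain and matters increasingly at high frequency.
- Doppler information from long phase-connected observations is not subject to Eq. (31).
- Equation (27) requires $\mu^2>\ell$. For three days $\epsilon\simeq0.013$, so a useful position needs $\rho_\perp$ well above 100, both at the crossing and at the loudest position.
- We treat an isolated source. Overlapping binaries can contaminate short observations [16].

## VI. CONCLUSION

We have derived the short-time sky Fisher matrix of a WD binary, with all nuisance parameters marginalized and an error bound uniform over the orbit. For sources within $60^\circ$ of the ecliptic, the best position is the crossing of the detector plane, Eq. (6). The leading error area there is $4\pi/(\rho_\perp^2\mathcal V)$, smaller than at the loudest position by at least $8\mathcal V/(\omega T)^2$. The $(\omega T)^{-2}$ gain persists in the full likelihood. One crossing for most inclinations, or two for all inclinations over most of the sky, nearly exhausts what the antenna pattern can supply in a given observing time. For rapid localization, the data to protect from gaps are those taken when the source lies in the detector plane.
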